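\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\newcommand{\ssq}{\subseteq}
\newcommand{\ow}{\operatorname{ow}}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{One-way subgraphs of $H$-free oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A one-way subgraph of an oriented graph consists of the arcs from a set $A$ to a set $B$, where no arc returns from $B$ to $A$. We determine, for every oriented graph $H$, whether excluding $H$ from an oriented graph of positive density forces a one-way subgraph of quadratic size. It does if and only if $H$ has a bipartition $(X,Y)$ such that every cycle of $H$ uses at least two arcs from $X$ to $Y$. In that case every $H$-free oriented graph with $n$ vertices and $pn^2$ arcs has a one-way subgraph with $c_H\,p^{O(|H|^2)}n^2$ arcs. For every other bipartite $H$ the size that can be guaranteed lies between $n^{1+c}$ and $n^{2-c}$, and for non-bipartite $H$ it is linear.

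We also give bounds with optimal exponents, for one-way and for biased subgraphs, when $H$ has bounded degrees on one side. A special case proves a conjecture of Amini, Griffiths and Huc on directed four-cycles, and extends it to every even length. We close with some open questions.
\end{abstract}

\section{Introduction}

Forbidding a small subgraph often forces a large graph to be far from random. In the theory of quasi-randomness \cite{CGW} the conclusion is approximate: some large set has an unexpected density. In problems descending from the Erd\H os--Hajnal conjecture \cite{EH} it is exact: one wants large sets with no exceptional edge at all. Exact conclusions hold for fewer forbidden graphs, and a basic problem is to say for which. For example, Chudnovsky, Scott, Seymour and Spirkl \cite{CSSS} proved that excluding finitely many induced subgraphs forces two linear-size sets that are complete or anticomplete to each other precisely when a forest and the complement of a forest are among those excluded.

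Amini, Griffiths and Huc \cite{AGH} asked what can be said about the orientation of an oriented graph $D$ that is \emph{$H$-free}, that is, has no subgraph (induced or not) isomorphic to $H$. They introduced one parameter of each kind. Throughout, $D$ has vertex set $V$, $n$ vertices and $e(D)=pn^2>0$ arcs. Writing $e(A,B)$ for the number of arcs from $A$ to $B$, the parameters are
\begin{align*}
\bias(D)&=\max\{e(A,B):A,B\ssq V,\ e(B,A)\le e(A,B)/2\},\\
\ow(D)&=\max\{e(A,B):A,B\ssq V,\ e(B,A)=0\}.
\end{align*}
So $\ow(D)$ is the size of a largest \emph{one-way subgraph}, and $\ow(D)\le\bias(D)$.

It is proved in \cite{AGH} that $\bias(D)=\Omega(p^2n^2)$ if $D$ has no directed four-cycle, or no directed six-cycle. The dense counting theorem of that paper shows that, for fixed $p$, excluding any bipartite $H$ gives $\bias(D)=\Omega(n^2)$. For one-way subgraphs even the four-cycle was left open: \cite[Conjecture 7.3]{AGH} predicts that excluding it gives $\ow(D)=\Omega(p^2n^2)$.

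We classify all oriented graphs $H$ by the size of the one-way subgraph that their absence forces. A \emph{cycle} of $H$ means a cycle of its underlying graph, and a \emph{bipartition} is an ordered partition $(X,Y)$ into independent sets. Arcs from $X$ to $Y$ are \emph{forward}, and arcs from $Y$ to $X$ are \emph{backward}.

\begin{definition}
An oriented graph is \emph{admissible} if it has a bipartition in which every cycle contains at least two forward arcs. Equivalently, the backward arcs form a forest, and no forward arc has both ends in the same tree of this forest.
\end{definition}

All orientations of forests and of even cycles are admissible. So is the orientation $M_m$ of $K_{m,m}$ whose backward arcs form a perfect matching. On the other hand, orient $K_{2,3}$ so that its three vertices of degree two have out-degrees $0$, $1$ and $2$. The result is not admissible, since each of its two bipartitions leaves a four-cycle with just one forward arc.

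Let $\ow_H(n,p)$ be the minimum of $\ow(D)$ over $H$-free oriented graphs with $n$ vertices and at least $pn^2$ arcs, taken to be $n^2$ if there are none. Our main result is the following trichotomy.

\begin{theorem}\label{main}
Let $H$ be an oriented graph on $h\ge2$ vertices, fix $0<p<1/4$, and let $n\to\infty$.
\begin{itemize}
\item[(i)] If $H$ is admissible, then $\ow_H(n,p)=\Theta(n^2)$.
\item[(ii)] If $H$ is bipartite but not admissible, then $\ow_H(n,p)$ is $\Omega(n^{1+1/h})$ and $O(n^{2-1/(2h)})$.
\item[(iii)] If $H$ is not bipartite, then $\ow_H(n,p)=\Theta(n)$.
\end{itemize}
\end{theorem}

The heart of the matter is (i). We prove it with a polynomial dependence on the density, and with no assumption relating $p$ to $n$.

\begin{theorem}\label{poly}
For every admissible $H$ on $h\ge2$ vertices there is $c>0$ such that every $H$-free oriented graph $D$ satisfies
\[
\ow(D)\ge c\,p^{704h^2}n^2 .
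\]
\end{theorem}

\begin{remark}
For $H=M_m$ the exponent of $p$ cannot be less than $(h+2)/4$, even when $n$ is arbitrarily large in terms of $p$. See Section \ref{examples}.
\end{remark}

Our next theorem applies to every bipartite $H$. It is an oriented counterpart of the bound $O(n^{2-1/r})$ for the Tur\'an number of a bipartite graph with degrees at most $r$ on one side \cite{Fu,AKS}.

\begin{theorem}\label{bounded}
Let $r\ge2$ and $1\le s\le r$. Suppose that $H$ has a bipartition $(X,Y)$ in which every vertex of $Y$ has degree at most $r$ and out-degree at most $s$. Then there is $c>0$ such that every $H$-free oriented graph $D$ satisfies
\[
\bias(D)\ge c\,p^rn^2\qquad\text{and}\qquad \ow(D)\ge c\,p^rn^{1+1/s}.
\]
\end{theorem}

\begin{remark}
The exponent $r$ in the first bound is optimal for every $r$, and the exponent $1+1/s$ in the second is optimal for every $s$. In particular, each of $3/2,4/3,5/4,\dots$ is the exact exponent of $n$ for some $H$ in case (ii) of Theorem \ref{main}.
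\end{remark}

Taking $r=2$ and $s=1$ gives the following. The case $k=2$ is Conjecture 7.3 of \cite{AGH}, and the cases $k=2,3$ strengthen Theorems 1.1 and 1.2 of that paper.

\begin{corollary}\label{cycles}
For every $k\ge2$ there is $\varepsilon>0$ such that every oriented graph $D$ with $\ow(D)<\varepsilon e(D)^2/n^2$ contains a directed cycle of length $2k$.
\end{corollary}

\begin{remark}
For every $k$ this is optimal up to the value of $\varepsilon$. In Section \ref{examples} we construct \emph{acyclic} oriented graphs with $\ow(D)\le16e(D)^2/n^2$, at densities down to order $(\log n/n)^{1/3}$.
\end{remark}

Earlier extensions of the approximate theory include the quasi-randomness theorem of Griffiths \cite{Gr} and the results of Fox, Himwich and Mani \cite{FHM} on feedback arc sets of $H$-free oriented graphs. The closest exact results that we know concern homogeneous submatrices of $0/1$ matrices \cite{KPT,SSS} and pure pairs in tournaments \cite{BCCZ}. Forests arise there for the same reason as here, namely that random graphs of large girth meet every large pair of sets. In those problems, however, every relevant pair of vertices carries one of the two available colours or directions. Here the underlying graph is arbitrary, and almost all pairs may be non-adjacent.

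This is the source of the difficulty in Theorem \ref{poly}. An upper bound on $\ow(D)$ supplies backward arcs, but perhaps only $O(n)$ of them, too few for a counting lemma to detect. Nor is it enough that almost all tuples of vertices have large common neighbourhoods, since every backward tree might sit on an exceptional tuple. We therefore first find a pair of sets $A_1,B_1$ such that \emph{every} pair in $A_1\times B_1$ can be extended in many ways, and only then look for backward arcs. This step uses dependent random choice \cite{FS}, and is modelled on the lemma on paths of length three in the proof of the Balog--Szemer\'edi--Gowers theorem \cite{SSV}. To keep the exponent quadratic in $h$ we use a form of the sifting argument of Kelley, Lovett and Meka \cite{KLM}.

Section \ref{admissible} proves Theorem \ref{poly}, and Section \ref{oneside} proves Theorem \ref{bounded}. Section \ref{examples} contains the constructions and completes the proof of Theorem \ref{main}. Section \ref{concluding} discusses what remains open.

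\section{Admissible Oriented Graphs}\label{admissible}

We write $x\to y$ if $xy$ is an arc of $D$, and $A\to B$ if $x\to y$ for all $x\in A$ and $y\in B$. Tuples may have repeated entries. A \emph{backward tree} is an oriented tree $T$ with a bipartition $(X_T,Y_T)$ in which all arcs are backward.

We shall embed the trees of the backward forest of $H$ one at a time, using the next proposition.

\begin{proposition}\label{step}
Let $T$ be a backward tree on $t\ge2$ vertices, let $k\ge20t$ be an integer, and let $0<\sigma\le2^{-k}$. Let $A,B\ssq V$ be disjoint non-empty sets with
\[
e(A,B)\ge2\sigma|A||B|\qquad\text{and}\qquad \ow(D)\le\sigma^{16k}|A||B|.
\]
Then there are an embedding $\phi$ of $T$ in $D$, with $\phi(X_T)\ssq A$ and $\phi(Y_T)\ssq B$, and sets $A'\ssq A$ and $B'\ssq B$, such that
\begin{itemize}
\item[(a)] $A'\to\phi(Y_T)$ and $\phi(X_T)\to B'$;
\item[(b)] $|A'||B'|\ge\sigma^{5k}|A||B|$;
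\item[(c)] $e(A',B')\ge2\sigma^{1+11t/k}|A'||B'|$.
\end{itemize}
\end{proposition}

Every vertex of $T$ lies on a backward arc, and $D$ has no pair of opposite arcs. So (a) implies that $A'$ and $B'$ are disjoint from the image of $\phi$.

\begin{proof}[Proof of Theorem \ref{poly}]
Fix a bipartition showing that $H$ is admissible. To each vertex that lies on no backward arc, attach a new pendant vertex by a backward arc. It suffices to embed the enlarged graph. Its backward arcs form a spanning forest with trees $T_1,\dots,T_m$, and its forward arcs join different trees. Here $m\le h$, and the orders $t_i=|T_i|$ satisfy $2\le t_i\le h$ and $\sum t_i\le2h$.

Put $k=22h$, $\sigma_0=2^{-k}p$ and $\sigma_i=\sigma_{i-1}^{1+11t_i/k}$. Since $\prod_i(1+11t_i/k)\le\exp(22h/k)<3$, we have $\sigma_0^3\le\sigma_i\le2^{-k}$ for all $i$. We show that $D$ contains $H$ whenever
\begin{equation}\label{small}
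\ow(D)\le\sigma_0^{32kh}n^2 .
\end{equation}
As $32kh=704h^2$, this will prove the theorem.

Considering a random partition, we find disjoint sets $A_0,B_0$ with $e(A_0,B_0)\ge pn^2/4$. Then $\sigma_0n^2\le|A_0||B_0|\le n^2/4$, and so $e(A_0,B_0)\ge2\sigma_0|A_0||B_0|$. For $i=1,\dots,m$, apply Proposition \ref{step} to $T_i$, $\sigma_{i-1}$ and $(A_{i-1},B_{i-1})$, and call the resulting pair $(A_i,B_i)$. The density hypothesis is maintained by (c). The other hypothesis follows from \eqref{small}, because (b) gives
\[
\sigma_{i-1}^{16k}|A_{i-1}||B_{i-1}|\ge\sigma_0^{48k+15k(h-1)+1}n^2\ge\sigma_0^{32kh}n^2 .
\]
By (a), the embedded trees are disjoint, and for all $i\ne j$ every arc from the image of $X_{T_i}$ to the image of $Y_{T_j}$ is present. Hence $D$ contains $H$.
\end{proof}

The proof of Proposition \ref{step} needs two lemmas. The first is the only place in this section where $\ow(D)$ is used. It adapts the sampling argument of \cite[Proposition 6.3]{AGH}.

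\begin{lemma}\label{core}
Let $A,B\ssq V$ be disjoint, let $\Delta\ge1$, and suppose that $e(A,B)>32\Delta^2\ow(D)$. Then the bipartite graph formed by the arcs from $B$ to $A$ has a non-empty subgraph of minimum degree at least $\Delta$.
\end{lemma}

\begin{proof}
Suppose not. Then $A\cup B$ can be ordered so that each vertex has fewer than $\Delta$ earlier neighbours in this graph. Select each vertex independently with probability $1/(4\Delta)$, and keep the selected vertices that have no selected earlier neighbour. No arc from $B$ to $A$ has both ends kept. The two ends of an arc from $A$ to $B$ are not joined by an arc from $B$ to $A$, so they are both kept with probability at least
\[
\frac1{16\Delta^2}\Big(1-\frac{2\Delta}{4\Delta}\Big)=\frac1{32\Delta^2}.
\]
Thus $\ow(D)\ge e(A,B)/(32\Delta^2)$, a contradiction.
\end{proof}

Given a non-empty graph $G$ of arcs from $B$ to $A$ and a backward tree $T$ on $t\ge2$ vertices, define a random homomorphism $\phi:T\to G$ as follows. Order $V(T)$ so that every vertex after the first has exactly one earlier neighbour. Map the arc between the first two vertices to a uniformly random arc of $G$. Map each later vertex to a uniformly random $G$-neighbour of the image of its earlier neighbour.

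\begin{lemma}\label{tree}
Let $0<\theta\le1$, and suppose that $G$ has minimum degree at least $16t/\theta$. If $G'\ssq G$ and $e(G')\ge\theta e(G)/2$, then with probability at least $(\theta/16)^{t-1}$ the map $\phi$ is injective and sends every arc of $T$ into $G'$.
\end{lemma}

\begin{proof}
Starting from $G'$, repeatedly delete any vertex $v$ whose current degree is less than $\theta d_G(v)/8$. At most $\theta e(G)/4$ arcs are lost, so the remaining graph $G''$ has at least $\theta e(G)/4$ arcs. The first arc of $T$ therefore lands in $G''$ with probability at least $\theta/4$. At each later step from a vertex $v$ of $G''$, at least $\theta d_G(v)/8-t\ge\theta d_G(v)/16$ of its $G''$-neighbours are unused. Multiplying these probabilities gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Note that $k\ge40$. Let $\hat A$ be the set of vertices of $A$ with at least $\sigma|B|$ out-neighbours in $B$. The density hypothesis gives $|\hat A|\ge\sigma|A|$. For a tuple $\mathbf a$ of vertices of $\hat A$, let $N(\mathbf a)$ be the set of their common out-neighbours in $B$, and let $c(\mathbf a)=|N(\mathbf a)|/|B|$.

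\medskip\noindent\textbf{Step 1: a set with few poor tuples.}
Call $(x,\mathbf a)\in\hat A\times\hat A^k$ \emph{poor} if
\[
c(x,\mathbf a)<\sigma^4\max\{c(\mathbf a),\sigma^k\}.
\]
Choose $k$ vertices of $B$ independently and uniformly, and let $U$ be the set of their common in-neighbours in $\hat A$. Let $u=|U|/|\hat A|$, and let $\xi$ be the number of poor elements of $U\times U^k$ divided by $|\hat A|^{k+1}$.

A tuple $\mathbf a$ lies in $U$ with probability $c(\mathbf a)^k$. Hence $\E u\ge\sigma^k$, and $\E u^k$ is the average of $c(\mathbf a)^k$ over $\hat A^k$. Using $\E u^k\ge\sigma^{k^2}$ and $\E u^{k+1}\ge\E u^k\,\E u$, we obtain
\[
\E\xi\le\sigma^{4k}\big(\E u^k+\sigma^{k^2}\big)\le2\sigma^{4k}\,\E u^k\le2\sigma^{3k}\,\E u^{k+1}.
\]
It follows that
\[
\E\Big(u^{k+1}-\frac{\xi}{4\sigma^{3k}}\Big)\ge\frac12\,\E u^{k+1}\ge\frac12\,\sigma^{k(k+1)}.
\]
We may therefore fix $U$ so that $u\ge\sigma^k/2$, and at most a $4\sigma^{3k}$ fraction of $U\times U^k$ is poor. In particular,
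\begin{equation}\label{sizeU}
|U|\ge\sigma^{k+1}|A|/2 .
\end{equation}

Let $A_1$ be the set of $x\in U$ such that $(x,\mathbf a)$ is poor for at most an $8\sigma^{3k}$ fraction of the tuples $\mathbf a\in U^k$. By Markov's inequality, $|A_1|\ge|U|/2$. Let $B_1$ be the set of $y\in B$ with at least $\sigma|U|/4$ in-neighbours in $U$. Then $e(A_1,B)\ge\sigma|U||B|/2$ and $e(U,B\setminus B_1)\le\sigma|U||B|/4$. Therefore
\begin{equation}\label{mass}
e(A_1,B_1)\ge\sigma|U||B|/4\ge\sigma^{k+2}|A||B|/8 .
\end{equation}

\medskip\noindent\textbf{Step 2: every pair is likely to be captured.}
Define a random object $z$ as follows. Choose $\mathbf a=(a_1,\dots,a_k)\in U^k$ uniformly. If $c(\mathbf a)<\sigma^{k+4}$, declare $z$ \emph{void}. Otherwise choose $b_1,\dots,b_k$ independently and uniformly from $N(\mathbf a)$, and let $z=(a_1,\dots,a_k,b_1,\dots,b_k)$. Say that $z$ \emph{captures} the pair $(x,y)$ if it is not void, and $a_i\to y$ and $x\to b_i$ for all $i$.

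We claim that every $(x,y)\in A_1\times B_1$ is captured with probability at least
\[
\theta:=\sigma^{7k}.
\]
Indeed, the probability that $a_i\to y$ for all $i$ is at least $(\sigma/4)^k\ge\sigma^{2k}$. So with probability at least $\sigma^{2k}-8\sigma^{3k}\ge\sigma^{2k}/2$, this holds and $(x,\mathbf a)$ is not poor. For such $\mathbf a$ we have $c(\mathbf a)\ge c(x,\mathbf a)\ge\sigma^{k+4}$, so $z$ is not void. Moreover, each $b_i$ is an out-neighbour of $x$ with probability $c(x,\mathbf a)/c(\mathbf a)\ge\sigma^4$. Thus $(x,y)$ is captured with probability at least $\sigma^{6k}/2\ge\theta$, as claimed.

\medskip\noindent\textbf{Step 3: choosing the tree.}
Let $\Delta=16t/\theta\le k\sigma^{-7k}$. Since $\sigma\le2^{-k}$ and $k\ge40$, we have $256k^2\sigma^{k-2}<1$. Together with \eqref{mass}, this gives
\[
32\Delta^2\ow(D)\le32k^2\sigma^{2k}|A||B|<e(A_1,B_1).
\]
By Lemma \ref{core} there is a non-empty graph $G$ of arcs from $B_1$ to $A_1$ with minimum degree at least $\Delta$.

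Let $G_z$ consist of the arcs $yx$ of $G$ for which $z$ captures $(x,y)$. Step 2 gives $\E e(G_z)\ge\theta e(G)$, so $e(G_z)\ge\theta e(G)/2$ with probability at least $\theta/2$. Choose the random homomorphism $\phi:T\to G$ independently of $z$. By Lemma \ref{tree}, the probability that $\phi$ is injective and maps $T$ into $G_z$ is at least $(\theta/16)^t\ge\sigma^{8kt}$. We may thus fix an embedding $\phi$ such that
\begin{equation}\label{captured}
\mathbb P_z\big(\phi\text{ maps }T\text{ into }G_z\big)\ge\sigma^{8kt}.
\end{equation}

Let
\[
A^*=\{a\in U:\{a\}\to\phi(Y_T)\},\qquad B^*=\{b\in B:\phi(X_T)\to\{b\}\}.
\]
For $\mathbf a\in U^k$, put $c^*(\mathbf a)=|N(\mathbf a)\cap B^*|/|B|$ if all entries of $\mathbf a$ lie in $A^*$, and $c^*(\mathbf a)=0$ otherwise. Let $m_j$ be the average of $c^*(\mathbf a)^j$ over $U^k$.

The event in \eqref{captured} requires that $c(\mathbf a)\ge\sigma^{k+4}$, that all $a_i$ lie in $A^*$, and that all $b_i$ lie in $B^*$. Its probability is therefore at most $\sigma^{-k(k+4)}m_k$. As $t\ge2$, we conclude that
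\begin{equation}\label{grid}
m_k\ge\sigma^{k^2+4k+8kt}\ge\tau^{k^2},\qquad\text{where }\tau:=\sigma^{1+10t/k}.
\end{equation}

\medskip\noindent\textbf{Step 4: recovering a dense pair.}
Choose $k-1$ vertices of $B$ independently and uniformly. If they all lie in $B^*$, let $A'$ be the set of their common in-neighbours in $A^*$. Otherwise let $A'=\emptyset$. Put $\alpha=|A'|/|U|$. For $y\in B^*$ put $\delta(y)=e(A',\{y\})/|U|$, and let
\[
\beta=\frac1{|B|}\sum_{y\in B^*}\delta(y)^k .
\]
Counting tuples of $U^k$ gives $\E\alpha^k=m_{k-1}$ and $\E\beta=m_k$. By H\"older's inequality and \eqref{grid}, we have $m_{k-1}\le m_k^{1-1/k}\le\tau^{-k}m_k$. Hence $\E(\beta-\tau^k\alpha^k/2)\ge m_k/2$, and we may fix $A'$ so that
\[
\beta\ge\tfrac12\tau^k\alpha^k+\tfrac12\tau^{k^2}.
\]
Since $\delta(y)\le\alpha$ for every $y$, we have $\beta\le\alpha^k$, and so $\alpha\ge\tau^k/2$.

Let $B'=\{y\in B^*:\delta(y)\ge\tau\alpha/2\}$. The vertices outside $B'$ contribute at most $\tau^k\alpha^k/4$ to $\beta$, and each vertex of $B'$ contributes at most $\alpha^k/|B|$. Therefore $|B'|\ge\tau^k|B|/4$.

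Property (a) holds because $A'\ssq A^*$ and $B'\ssq B^*$. Since $k\ge20t$ we have $\tau\ge\sigma^{3/2}$, and so \eqref{sizeU} gives
\[
|A'||B'|\ge\frac{\tau^{2k}\sigma^{k+1}}{16}|A||B|\ge\sigma^{5k}|A||B|,
\]
which is (b). Finally, $e(A',B')\ge\tau|A'||B'|/2$ by the definition of $B'$. This gives (c), since $\sigma^{t/k}\le2^{-t}\le1/4$.
\end{proof}

\section{Bounded Degrees on One Side}\label{oneside}

The proof of Theorem \ref{bounded} starts from the stars with all arcs directed towards the centre, and reverses their arcs one at a time. Each reversal uses the following lemma, another variant of \cite[Proposition 6.3]{AGH}.

\begin{lemma}\label{reverse}
Let $C,Z\ssq V$ and $\Delta\ge1$. If $e(C,\{x\})\le\Delta$ for all $x\in Z$, then $e(Z,C)\le4\Delta\ow(D)$. If $e(\{x\},C)\le\Delta$ for all $x\in Z$, then $e(C,Z)\le4\Delta\ow(D)$.
\end{lemma}

\begin{proof}
Form $C'\ssq C$ by keeping each vertex independently with probability $1/(2\Delta)$. Let $Z'$ be the set of vertices of $Z$ with no in-neighbour in $C'$, so that $e(C',Z')=0$. If $x\in Z$, $y\in C$ and $x\to y$, then $y$ is not an in-neighbour of $x$. The events $y\in C'$ and $x\in Z'$ are therefore independent, and both hold with probability at least $1/(4\Delta)$. Taking expectations proves the first assertion. The second follows by reversing all arcs, which does not change $\ow(D)$.
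\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Adding isolated vertices to $H$ if necessary, assume that $|X|\ge r$, and let $h=|H|$. Implied constants in this proof depend only on $h$ and $r$. If $pn<h^2$, then $p^rn^2\le h^4$, and both bounds follow from $\bias(D)\ge\ow(D)\ge1$. So assume that $pn\ge h^2$.

For $\mathbf x=(x_1,\dots,x_r)\in V^r$ and $I\ssq[r]$, let $f_I(\mathbf x)$ be the number of vertices $y$ with $y\to x_i$ for all $i\in I$ and $x_i\to y$ for all $i\notin I$. Write $f=f_\emptyset$. By convexity,
\[
S:=\sum_{\mathbf x}f(\mathbf x)=\sum_yd^-(y)^r\ge p^rn^{r+1}.
\]
Let $\mathcal B$ be the set of tuples $\mathbf x$ such that $f_I(\mathbf x)<h$ for some $I$ with $|I|\le s$, and let $W=\sum_{\mathbf x\in\mathcal B}f(\mathbf x)$. We first show that
\begin{equation}\label{W}
W\ge S/(2h^r).
\end{equation}

Choose a vertex $y$ with probability $d^-(y)^r/S$, and map the vertices of $X$ independently and uniformly to in-neighbours of $y$. The probability that this map is not injective is at most
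\[
\binom h2\frac1S\sum_yd^-(y)^{r-1}\le\binom h2\frac1{pn}\le\frac12,
\]
where the first inequality is Chebyshev's sum inequality. Any fixed $r$-tuple of distinct vertices of $X$ has image $\mathbf x$ with probability $f(\mathbf x)/S$. So if \eqref{W} fails, there is an injective map of $X$ under which no such $r$-tuple has its image in $\mathcal B$. Each vertex of $Y$ then has at least $h$ possible images: extend its neighbourhood to an $r$-tuple from $X$, and let $I$ index its out-neighbours. Embedding $Y$ greedily gives a copy of $H$. This contradiction proves \eqref{W}.

We now bound $W$ from above. Let $J=I\cup\{j\}$ with $j\notin I$. Fix all the coordinates of $\mathbf x$ except $x_j$, and let $C$ be the set of vertices $y$ that satisfy the conditions defining $f_I$ for all $i\ne j$. Then $f_I(\mathbf x)=e(\{x_j\},C)$ and $f_J(\mathbf x)=e(C,\{x_j\})$. Apply Lemma \ref{reverse} and the definition of $\bias(D)$, and sum over the fixed coordinates. For every $\Delta\ge1$ we obtain
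\begin{align}
\sum_{\mathbf x:\,f_J(\mathbf x)\le\Delta}f_I(\mathbf x)&\le4\Delta\ow(D)\,n^{r-1},\label{flip1}\\
\sum_{\mathbf x:\,f_J(\mathbf x)\le f_I(\mathbf x)/2}f_I(\mathbf x)&\le\bias(D)\,n^{r-1}.\label{flip2}
\end{align}
Inequality \eqref{flip1} also holds with $I$ and $J$ exchanged. It follows that, for every $L\ge1$,
\begin{equation}\label{light}
\sum_{\mathbf x:\,f(\mathbf x)\le L}f(\mathbf x)\le8L^2\ow(D)\,n^{r-1}.
\end{equation}
To see this, use \eqref{flip1} with $\Delta=1$ for the tuples with $f_{\{1\}}(\mathbf x)=0$. The other tuples in the sum satisfy $f(\mathbf x)\le Lf_{\{1\}}(\mathbf x)$, and for these we use the exchanged form of \eqref{flip1} with $\Delta=L$.

By \eqref{light}, the tuples with $f(\mathbf x)\le2^rh$ contribute $O(\ow(D)\,n^{r-1})$ to $W$. For each remaining $\mathbf x\in\mathcal B$, fix a chain $\emptyset=I_0\subset I_1\subset\dots\subset I_\ell$ with $|I_i|=i$, $1\le\ell\le s$ and $f_{I_\ell}(\mathbf x)<h$. We estimate the contribution of these tuples in two ways.

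\emph{The bound on $\bias(D)$.} Since $f(\mathbf x)>2^rh$, there is a least $i\ge1$ with $f_{I_i}(\mathbf x)\le f_{I_{i-1}}(\mathbf x)/2$. Then $f(\mathbf x)\le2^rf_{I_{i-1}}(\mathbf x)$. Sum \eqref{flip2} over the $O(1)$ possibilities for $(I_{i-1},I_i)$. As $\ow(D)\le\bias(D)$, this gives $W=O(\bias(D)\,n^{r-1})$. Comparison with \eqref{W} yields $\bias(D)=\Omega(p^rn^2)$.

\emph{The bound on $\ow(D)$.} For $1\le i\le s$ put $\Delta_i=hn^{1-i/s}\ge h$, and now let $i\ge1$ be least with $f_{I_i}(\mathbf x)\le\Delta_i$. By \eqref{flip1}, the tuples with $i=1$ contribute $O(n^{1-1/s}\ow(D)\,n^{r-1})$. If $i\ge2$, then
\[
f(\mathbf x)\le n\le\frac n{\Delta_{i-1}}\,f_{I_{i-1}}(\mathbf x).
\]
So, by \eqref{flip1}, each possibility for $(I_{i-1},I_i)$ contributes at most
\[
\frac n{\Delta_{i-1}}\cdot4\Delta_i\ow(D)\,n^{r-1}=4n^{1-1/s}\ow(D)\,n^{r-1}.
\]
Hence $W=O(\ow(D)\,n^{r-1/s})$, and \eqref{W} yields $\ow(D)=\Omega(p^rn^{1+1/s})$.
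\end{proof}

\section{Examples}\label{examples}

We use two results of Amini, Griffiths and Huc \cite[Lemmas 4.1 and 4.2]{AGH}. Together they say that there is an absolute constant $K$ with the following property.
\begin{itemize}
\item[$(\star)$] Every graph on $N$ vertices has an orientation whose $\ell$-blow-up $D$ satisfies $\bias(D)\le KN\ell^2$, for every $\ell\ge1$.
\end{itemize}
Here the $\ell$-blow-up replaces each vertex by an independent set of $\ell$ vertices, called a cell, and each arc by all $\ell^2$ arcs in the same direction.

Our first construction shows that admissibility is necessary in Theorem \ref{main}(i).

\begin{proposition}\label{girth}
For every $h\ge2$ there are oriented graphs $D$ with $n$ vertices and $(1/4-o(1))n^2$ arcs such that $\ow(D)=O(n^{2-1/(2h)})$, and every subgraph of $D$ on at most $h$ vertices is admissible.
\end{proposition}

\begin{proof}
Take disjoint sets $A,B$ of size $N=\lfloor n/2\rfloor$, and one isolated vertex if $n$ is odd. Join each pair in $A\times B$ independently with probability $q=N^{-1+1/(2h)}$. With high probability the resulting graph has the following three properties.
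\begin{itemize}
\item Its maximum degree is at most $2qN$, by Chernoff's inequality.
\item It has at most $N$ cycles of length at most $h$, since their expected number is $O(N^{1/2})$.
\item Any $S\ssq A$ and $T\ssq B$ with $|S||T|\ge16N/q$ span at least $8N$ edges. Indeed, each of the at most $4^N$ such pairs fails with probability at most $\exp(-2N)$.
\end{itemize}
Delete an edge from every cycle of length at most $h$, and call the result $G$. Form $D$ by directing the edges of $G$ from $B$ to $A$, and adding the arc $ab$ whenever $a\in A$ and $b\in B$ are at distance greater than $h$ in $G$. Only $O(N(2qN)^h)=O(N^{3/2})$ pairs are at distance at most $h$, so $D$ has $(1-o(1))N^2$ arcs.

Consider a cycle of $D$ of length at most $h$. It contains an arc from $A$ to $B$, because $G$ has girth greater than $h$. It cannot contain exactly one, because the ends of that arc would then be at distance less than $h$ in $G$. So every subgraph on at most $h$ vertices is admissible.

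Finally, suppose that $e(T,S)=0$. Then $G$ has no edge between $S\cap A$ and $T\cap B$, so $|S\cap A||T\cap B|<16N/q$. Therefore $e(S,T)\le16N/q+e(G)=O(N^{2-1/(2h)})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Theorem \ref{poly}. In part (ii), the lower bound is Theorem \ref{bounded} with $r=s=h$, and the upper bound is Proposition \ref{girth}. For the lower bound in (iii), note that the arcs leaving a single vertex form a one-way subgraph, so $\ow(D)\ge pn$. For the upper bound, apply $(\star)$ with $\ell=1$ to a balanced complete bipartite graph.
\end{proof}

We next show that Corollary \ref{cycles} is sharp for all lengths simultaneously.

\begin{proposition}\label{acyclic}
Let $m\ge2$ and $\ell\ge6m^2\ln m$ be integers. There is an oriented graph $D$ with no directed cycle, with $n=2m\ell$ vertices and between $m\ell^2$ and $(m+1)\ell^2$ arcs, such that $\ow(D)\le4\ell^2\le16e(D)^2/n^2$.
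\end{proposition}

\begin{proof}
Take disjoint sets $A_1,B_1,\dots,A_m,B_m$ of size $\ell$, with $A_i\to B_i$ for each $i$. For all $i<j$, add each possible arc from $B_i$ to $A_j$ independently with probability $1/m^2$. There is no directed cycle. By Markov's inequality, with probability greater than $1/2$ there are at most $\ell^2$ random arcs.

Consider the following property: for every $j$, every $\ell$-subset of $B_1\cup\dots\cup B_j$ sends an arc to every $\ell$-subset of $A_{j+1}\cup\dots\cup A_m$. It fails with probability at most
\[
\binom{m\ell}{\ell}^2\exp(-\ell^2/m^2)\le\exp\big(2\ell(1+\ln m)-6\ell\ln m\big)<1/2 .
\]
Fix an outcome that has this property and has at most $\ell^2$ random arcs.

Suppose that $e(T,S)=0$, and put $w_i=|S\cap A_i||T\cap B_i|\le\ell^2$. If $\sum w_i\ge3\ell^2$, then for some $j$ both $\sum_{i\le j}w_i$ and $\sum_{i>j}w_i$ are at least $\ell^2$. In that case $T$ has at least $\ell$ vertices in $B_1\cup\dots\cup B_j$, and $S$ has at least $\ell$ vertices in $A_{j+1}\cup\dots\cup A_m$. This gives an arc from $T$ to $S$, a contradiction. Hence $e(S,T)\le\sum w_i+\ell^2\le4\ell^2$.
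\end{proof}

For the exponents in Theorem \ref{bounded} we use projective norm graphs. For every $s\ge2$ and every odd prime $q$ there is a $(q^{s-1}-1)$-regular graph $\Gamma_{q,s}$, with some loops, on $N=q^s-q^{s-1}$ vertices. It contains no $K_{s,(s-1)!+1}$ \cite{ARS}, and all its non-trivial eigenvalues have absolute value at most $q^{(s-1)/2}$ \cite{Sz}.

\begin{proposition}\label{norm}
Let $s\ge2$ and $t=(s-1)!+s+1$. Let $H$ be the orientation of $K_{s,2t}$ in which the class of size $2t$ consists of $t$ sources and $t$ sinks. Then $\ow_H(n,p)=\Theta(n^{1+1/s})$ for every fixed $0<p<1/4$.
\end{proposition}

\begin{proof}
The lower bound is Theorem \ref{bounded} with $r=s$. For the upper bound, use the prime number theorem to choose $q$ with $(1-o(1))n\le2N\le n$. Let $A$ and $B$ be copies of the vertex set of $\Gamma=\Gamma_{q,s}$. For $a\in A$ and $b\in B$, put $b\to a$ if they are adjacent in $\Gamma$, and $a\to b$ otherwise. Add $n-2N$ isolated vertices. This gives an oriented graph $D$ with $(1/4-o(1))n^2$ arcs.

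Even allowing for loops, any $s$ distinct vertices of $\Gamma$ have fewer than $t$ common neighbours. So the class of size $s$ in a copy of $H$ cannot lie in $A$, because of the sources, and cannot lie in $B$, because of the sinks. Thus $D$ is $H$-free.

Suppose that $e(T,S)=0$. Then $\Gamma$ has no edge between $S\cap A$ and $T\cap B$, and the expander mixing lemma gives
\[
|S\cap A||T\cap B|\le\Big(\frac{q^{(s-1)/2}N}{q^{s-1}-1}\Big)^2=O(n^{1+1/s}).
\]
On the other hand, $S\cap B$ and $T\cap A$ are completely joined in $\Gamma$. One of them therefore has fewer than $t$ vertices, and they span at most $tN$ arcs. Hence $e(S,T)=O(n^{1+1/s})$.
\end{proof}

Now delete the loops of $\Gamma_{q,r}$ and orient it using $(\star)$ with $\ell=1$. The result has $p=\Theta(n^{-1/r})$ and $\bias(D)=O(n)=O(p^rn^2)$, and it contains no orientation of $K_{r,(r-1)!+1}$. So the first bound of Theorem \ref{bounded} cannot hold with an exponent smaller than $r$.

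It remains to justify the remark after Theorem \ref{poly}. Let $m\ge2$. The standard deletion argument gives a $K_{m,m}$-free graph on $N$ vertices with $\Theta(N^{2-2/(m+1)})$ edges. Let $D$ be the $\ell$-blow-up of the orientation given by $(\star)$. Any two vertices of $M_m$ are joined by a directed path of length at most two, so a copy of $M_m$ in $D$ would use $2m$ different cells. Hence $D$ is $M_m$-free. For every $\ell$ we have $p=\Theta(N^{-2/(m+1)})$ and
\[
\ow(D)\le\bias(D)\le Kn^2/N=O\big(p^{(m+1)/2}n^2\big),
\]
and $(m+1)/2=(h+2)/4$ when $h=2m$.

\section{Concluding Remarks}\label{concluding}

The graphs of Proposition \ref{girth} avoid all non-admissible oriented graphs of order at most $h$ at once. So the classification extends to finite families: excluding a finite family forces a quadratic one-way subgraph, at every positive density, if and only if the family has an admissible member.

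The best exponent in Theorem \ref{poly} lies between a linear and a quadratic function of $h$. Theorem \ref{bounded} gives a linear exponent when each vertex of $Y$ lies on at most one backward arc.

\begin{question}
Is there an absolute constant $C$ such that, for every admissible $H$, every $H$-free oriented graph satisfies $\ow(D)\ge c_H\,p^{C|H|}n^2$?
\end{question}

We have determined the exponent of $n$ in case (ii) of Theorem \ref{main} only for the graphs of Proposition \ref{norm}. A natural next case is the non-admissible orientation of $K_{2,3}$ from the introduction, for which Theorem \ref{bounded} gives $\Omega(n^{3/2})$.

\begin{question}
For which $\alpha\in(1,2)$ is there an oriented graph $H$ with $\ow_H(n,p)=n^{\alpha+o(1)}$ for all sufficiently small fixed $p$?
\end{question}

Finally, Amini, Griffiths and Huc conjectured \cite[Conjecture 1.4]{AGH} that an oriented graph with no directed $2k$-cycle has $\bias(D)=\Omega(p^{k/(k-1)}n^2)$. We do not settle this for $k\ge3$, where our results give only $\Omega(p^2n^2)$. Proposition \ref{acyclic} shows that for every $k\ge3$ the statement becomes false if $\bias(D)$ is replaced by $\ow(D)$. Any proof of that conjecture must therefore use biased subgraphs in which some arcs do run backwards.

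\end{document}
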